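# The Three-Phase Burago–Maz'ya Problem in the Ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Burago and Maz'ya says that a flat disc has the least area among hypersurfaces in a Euclidean ball that split the boundary sphere into two parts of given areas. We solve the corresponding problem for three phases, in every dimension and for all surface tensions obeying the triangle inequality. Three flat walls meeting at the equilibrium angles, restricted to the ball, are optimal. In dimension at least three they are the only minimizers whenever their junction lies inside the ball. In the disc we solve the problem for any number of phases whose tensions are distances between points of the plane.

## 1 Introduction

Let $B$ be the open unit ball of $\mathbb R^n$, $n\ge2$. Put $S=\partial B$ and $m=n-1$. A *$q$-cluster* $\Omega=(\Omega_1,\dots,\Omega_q)$ is a partition of $B$, up to null sets, into sets of finite perimeter. Its interfaces are $\Sigma_{ij}=B\cap\partial^*\Omega_i\cap\partial^*\Omega_j$. Given surface tensions $\sigma_{ij}=\sigma_{ji}>0$, its energy is
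$$
A_\sigma(\Omega):=\sum_{i<j}\sigma_{ij}\,\mathcal H^m(\Sigma_{ij}).
$$
The boundary traces of the cells form a partition $T=(T_1,\dots,T_q)$ of $S$. We call $v_i=\mathcal H^m(T_i)$ the *wetted areas*, so that
$$
v\in\Delta:=\Big\{v\in[0,\infty)^q:\ \sum_i v_i=|S|\Big\}.
$$
The problem is to minimize $A_\sigma$ with $v$ prescribed. The sets $T_i$ may have any shape and any number of components, and the volumes of the cells are free. For $q=2$ a flat disc is optimal, by the theorem of Burago and Maz'ya [BM]; see also Bokowski and Sperner [BS].

Suppose that $\sigma_{ij}=|c_i-c_j|$ for distinct points $c_1,\dots,c_q\in\mathbb R^n$, called *sites*. For $\kappa\in\mathbb R^q$, the *flat cluster* $\Omega^\kappa$ has cells
$$
\Omega^\kappa_i:=\{x\in B:\ c_i\cdot x-\kappa_i>c_j\cdot x-\kappa_j\ \text{ for all } j\ne i\}.
$$
Its walls meet at the equilibrium angles for $\sigma$, and each wall meets $S$ at a constant angle. Every $v\in\Delta$ is realized by a flat cluster (Lemma 2.1). This suggests the following extension of the two-phase theorem, which we have not found treated in the literature.

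**Conjecture (Multi-Phase Trace Conjecture).** *A flat cluster has the least energy among all clusters with the same wetted areas.*

When $q=3$, any tensions obeying the triangle inequality come from three sites in a plane. If the sites are not collinear, the flat cluster is a tripod of half-hyperplanes intersected with $B$. Its *junction* is the $(n-2)$-plane along which the half-hyperplanes meet. If all $v_i$ are positive and the junction misses $B$, the interfaces are two disjoint flat discs.

**Theorem 1.1 (Three-Phase Theorem).** *The conjecture holds for $q=3$, for all $n\ge2$, all $v\in\Delta$, and all tensions obeying the triangle inequality.*

**Theorem 1.2 (Uniqueness of Minimizers).** *Let $n\ge3$ and $q=3$, and suppose that the sites are not collinear. If the junction of $\Omega^\kappa$ meets $B$, then every minimizer with the same wetted areas agrees, up to null sets, with an orthogonal image of $\Omega^\kappa$.*

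**Theorem 1.3 (Planar Multi-Phase Theorem).** *The conjecture holds for $n=2$ and every $q$.*

For example, a film that divides the sphere into three regions of equal area has area at least $\frac32|B^{n-1}|$. For $n\ge3$, only three half-discs meeting at $120^\circ$ attain this value. Some hypothesis on the junction is needed in Theorem 1.2, since two separated discs can be moved independently. We do not settle the conjecture when $q\ge4$ and $n\ge3$; see Subsection 8.1.

### 1.1 Previously Known and Related Results

- **Two phases.** Prescribing wetted area instead of enclosed volume is known as the partitioning problem of the second type. Besides [BM, BS], see Cianchi [Ci] for sharp trace inequalities in $BV(B)$, and Guo and Xia [GX] for the classification of stable solutions. Applying the two-phase theorem to each cell does not give Theorem 1.1, because the cells of a tripod are not spherical segments.

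- **Fixed trace.** The paired calibrations of Lawlor and Morgan [LM] show that a flat cluster minimizes energy among clusters with the same trace. For a competitor with a different trace, constant calibrations give a lower bound in terms of its first moments. These moments can all vanish, whatever the wetted areas are.

- **Prescribed volumes.** Cañete and Ritoré [CR] found the shortest partitions of a disc into three given areas, and Lawlor [La] solved the weighted double-bubble problem in $\mathbb R^n$. Milman and Neeman [MN1] proved the Gaussian multi-bubble conjecture. They introduced the identity expressing the Hessian of the model profile as the negative inverse of a weighted graph Laplacian, and used it in a maximum principle. They later treated small numbers of bubbles on the sphere [MN2]. The full spherical conjecture, with equal tensions, was recently proved by Wang [Wa] and Xu [Xu]; see also Lu, Wang, Wang, Xia and Zhang [LWWXZ].

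We use the Gram concavity theorem of [Wa, Xu], stated below as Theorem 3.2. Section 4 adapts the comparison along Möbius orbits in [Wa, Xu, LWWXZ] to unequal tensions, and the method of that section is theirs. Bounding a perimeter by slices is a classical device; see for instance [Ro]. The new step is to slice with tensions that depend on the slice, chosen so that the resulting bound is an exact derivative.

### 1.2 Outline of Proof

Let $h(v)$ be the energy of the flat cluster with wetted areas $v$. This function is concave, and the offsets $\kappa$ of that cluster form a supergradient at $v$. Put
$$
\tau_{ij}:=\sqrt{\sigma_{ij}^2-(\kappa_i-\kappa_j)^2}.\tag{1.1}
$$
This is $\sigma_{ij}$ times the sine of the contact angle. The trace of the flat cluster has $\tau$-weighted perimeter $m\,h(v)$.

We first show that for $q=3$ no partition of $S$ with areas $v$ has smaller $\tau$-weighted perimeter. There is a dichotomy. If the junction meets $B$, then $\tau$ obeys the strict triangle inequalities, and the claim is a weighted double-bubble theorem on $S$. Otherwise one triangle inequality is reversed, and the claim follows from the isoperimetric inequality on $S$.

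Now let $\Omega$ be any cluster. Let $T(r)$ be its rescaled slice on the sphere of radius $r$, with areas $v(r)$, and let $\kappa(r)$ and $\tau(r)$ be the data of the flat cluster with these areas. If $a(r)$ denotes the energy of $\Omega$ inside radius $r$, the Cauchy–Schwarz inequality gives, formally,
$$
a'(r)\ \ge\ r^{m-1}P_{\tau(r)}(T(r))+r^m\,\kappa(r)\cdot v'(r)\ \ge\ \frac{d}{dr}\big(r^mh(v(r))\big).
$$
Integrating proves Theorem 1.1 for $n\ge 3$. In the plane we argue differently, and construct a calibration for an arbitrary trace from Kirszbraun's theorem.

Section 2 describes the flat clusters and Section 3 collects preliminaries. Section 4 proves the inequality on the sphere. Theorem 1.1 for $n\ge3$ is proved in Section 5, Theorem 1.3 in Section 6, and Theorem 1.2 in Section 7. Section 8 contains concluding remarks.

## 2 Model Flat Configurations

We write $c_{ij}=c_i-c_j$, $\kappa_{ij}=\kappa_i-\kappa_j$ and $e_{ij}=e_i-e_j$, and set $E=\{x\in\mathbb R^q:\sum_ix_i=0\}$. Adding a common vector to the sites, or a common constant to the offsets, does not change a flat cluster. We therefore assume $\sum_ic_i=0$ and $\kappa\in E$.

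Let $C$ be the matrix with rows $c_i$, and let $\Gamma=CC^T$, regarded as an operator on $E$. Let $T^\kappa$ be the trace of $\Omega^\kappa$. For a measurable partition $T$ of $S$, let $M(T)$ be the matrix with rows $M_i(T)=\int_{T_i}x\,d\mathcal H^m$. These rows sum to zero. Define
$$
W(\kappa):=\int_S\max_i(c_i\cdot x-\kappa_i)\,d\mathcal H^m,\qquad h(v):=\inf_{\kappa}\big(W(\kappa)+\kappa\cdot v\big),
$$
and let $\mathcal K:=\{\kappa\in E:|\kappa_{ij}|\le\sigma_{ij}\text{ for all }i,j\}$.

**Lemma 2.1.** *Let $v\in\Delta$.*

1. *The infimum defining $h(v)$ is attained at some $\kappa\in\mathcal K$. A vector $\kappa$ attains it if and only if $T^\kappa$ has areas $v$.*
2. *Every partition $T$ with areas $v$ satisfies $\operatorname{tr}(C^TM(T))\le h(v)$. Equality holds if and only if $T=T^\kappa$ up to null sets.*
3. *If $v\in\operatorname{int}\Delta$, the minimizer $\kappa=\kappa(v)\in E$ is unique, depends continuously on $v$, and satisfies $|\kappa_{ij}|<\sigma_{ij}$ for $i\neq j$.*

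*Proof.* The function $W(\kappa)+\kappa\cdot v$ is convex and is unchanged by adding a constant to $\kappa$. Replacing each $\kappa_i$ by $\min_j(\kappa_j+\sigma_{ij})$, with $\sigma_{ii}=0$, preserves $W$ and does not increase $\kappa\cdot v$. So we may minimize over the compact set $\mathcal K$. Ties between the affine functions are null in $S$, so $W$ is differentiable and $\partial_iW=-\mathcal H^m(T_i^\kappa)$. This proves (1).

For (2), integrate $c_i\cdot x\le\max_j(c_j\cdot x-\kappa_j)+\kappa_i$ over $T_i$ and sum.

For (3), two minimizers $\kappa,\kappa'$ have the same trace by (2). The difference of the corresponding maxima is continuous on $S$ and takes finitely many values, so it is constant. All cells of the trace are nonempty, so $\kappa=\kappa'$. Continuity follows from the compactness of $\mathcal K$. Finally, $c_{ij}\cdot x-\kappa_{ij}$ takes both signs on $S$, so $|\kappa_{ij}|<\sigma_{ij}$. ∎

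For a finite-perimeter partition $T$ of $S$, put $\Lambda_{ij}=\partial^*T_i\cap\partial^*T_j$ and
$$
P_\tau(T):=\sum_{i<j}\tau_{ij}\,\mathcal H^{m-1}(\Lambda_{ij}).
$$
To a flat cluster we attach the graph Laplacian
$$
L:=\sum_{i<j}\frac{\mathcal H^m(\Sigma_{ij})}{\sigma_{ij}}\,e_{ij}e_{ij}^T .
$$

**Lemma 2.2.** *Let $\kappa\in\mathcal K$, and let $v$ be the areas of $T^\kappa$. Then*
$$
M(T^\kappa)=LC,\qquad A_\sigma(\Omega^\kappa)=\operatorname{tr}(L\Gamma)=h(v).\tag{2.1}
$$
*If $n\ge3$, $q=3$, the sites are not collinear, and $\tau$ is given by (1.1), then also*
$$
P_\tau(T^\kappa)=m\,h(v),\qquad\sum_{i<j}\tau_{ij}\int_{\Lambda_{ij}}x\,d\mathcal H^{m-1}=m\sum_i\kappa_iM_i(T^\kappa).\tag{2.2}
$$

*Proof.* The outer normal of $\Omega_i^\kappa$ on $\Sigma_{ij}$ is $-c_{ij}/\sigma_{ij}$. Its integral over the whole boundary of the cell vanishes, which gives $M=LC$. Lemma 2.1(2) then gives (2.1).

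Put $f_i=c_i\cdot x-\kappa_i$ on $S$. On $\Lambda_{ij}$ we have $f_i=f_j$ and $|\nabla_S(f_i-f_j)|=\tau_{ij}$. Green's formula on each cell shows that, for smooth $g$,
$$
\sum_i\int_{T_i^\kappa}(g\,\Delta_Sf_i-f_i\,\Delta_Sg)=-\sum_{i<j}\tau_{ij}\int_{\Lambda_{ij}}g .
$$
Since $\Delta_Sx=-mx$, the choices $g=1$ and $g=x$ give (2.2). ∎

The conjecture thus asserts that $A_\sigma(\Omega)\ge h(v)$ for every cluster with wetted areas $v$.

**Lemma 2.3.** *Let $q=3$, let the sites be non-collinear, and let $\kappa\in\mathcal K$. The following are equivalent:*

- *the junction meets $B$;*
- *$\Gamma-\kappa\kappa^T$ is positive definite on $E$;*
- *the $\tau_{ij}$ obey the strict triangle inequalities.*

*In this case all three walls and all three wetted regions have positive area.*

*Proof.* The junction is $\{x:Cx=\kappa\}$, and its squared distance from the origin is $\kappa^T\Gamma^{-1}\kappa$. This gives the first equivalence. The form $\Gamma-\kappa\kappa^T$ takes the value $\tau_{ij}^2$ on $e_{ij}$, and $E$ is two-dimensional. So it is positive definite exactly when the $\tau_{ij}$ are the sides of a nondegenerate triangle. The last assertion is clear. ∎

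## 3 Definitions and Technical Preliminaries

### 3.1 Clusters and Their Slices

We use standard facts about sets of finite perimeter and traces [AFP, Ma]. Up to $\mathcal H^m$-null sets, $B\cap\partial^*\Omega_i$ is the disjoint union of the $\Sigma_{ij}$, $j\ne i$. Let $\nu_{ij}=-\nu_{ji}$ be the outer normal of $\Omega_i$ on $\Sigma_{ij}$. For smooth divergence-free fields $X_1,\dots,X_q$ on $\overline B$, the Gauss–Green theorem gives
$$
\sum_i\int_{T_i}X_i\cdot x\,d\mathcal H^m=\sum_{i<j}\int_{\Sigma_{ij}}(X_j-X_i)\cdot\nu_{ij}\,d\mathcal H^m.\tag{3.1}
$$

Put $T_i(r)=\{\theta\in S:r\theta\in\Omega_i\}$. For almost every $r$, the partition $T(r)$ has finite perimeter in $S$. Its interfaces are $r^{-1}(\Sigma_{ij}\cap\{|x|=r\})$ up to $\mathcal H^{m-1}$-null sets. This is Vol'pert's slicing theorem in polar coordinates [CPS]. As $r\to1$ outside a null set, $T(r)$ converges to the trace $T$ in $L^1$.

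Let $I_0(t)$ be the perimeter of a cap of area $t$ in $S$. If the cap has radius $\alpha$, then $I_0(t)=|\mathbb S^{m-1}|\sin^{m-1}\alpha$. Every set $U\subset S$ of area $t$ satisfies
$$
\operatorname{Per}(U)\ge I_0(t),\qquad m\Big|\int_Ux\,d\mathcal H^m\Big|\le I_0(t)\sin\alpha.\tag{3.2}
$$
The first is the isoperimetric inequality on the sphere. The second holds because caps maximize the integral of a linear function.

### 3.2 Visual Spheres

In this subsection and the next, $m\ge2$. Realize $\mathbb H^{m+1}$ as the unit hyperboloid in $\mathbb R^{1,m+1}$, with base point $o=(1,0)$. For $x\in S$ put $\hat x=(1,x)$ and $K(p,x)=-1/\langle p,\hat x\rangle$.

The map $x\mapsto\theta=K(p,x)\hat x-p$ is a conformal diffeomorphism from $S$ onto the unit sphere of $T_p\mathbb H^{m+1}$, with conformal factor $K$. Moreover,
$$
\nabla_pK=K\theta,\qquad\Delta_pK^s=s(s-m)K^s .
$$
See [LWWXZ, Section 2.1]. Let $T^p$ denote the image of a partition $T$ under this map. Its areas and interface areas are
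$$
u_i(p)=\int_{T_i}K^m\,d\mathcal H^m,\qquad P_{ij}(p)=\int_{\Lambda_{ij}}K^{m-1}\,d\mathcal H^{m-1}.
$$
Consequently
$$
\Delta u_i=0,\qquad\nabla u_i=m\,M_i(T^p),\qquad\nabla P_{ij}=(m-1)\int_{\Lambda_{ij}(T^p)}\theta .\tag{3.3}
$$

For a function $F$ on $\mathbb H^{m+1}$, let $\overline F(\rho)$ be its mean over the sphere of radius $\rho$ about $o$. The mean $\Phi(\rho)$ of $K(\cdot,x)^{m-1}$ is positive and independent of $x$. It satisfies
$$
\Phi''+m\coth\rho\,\Phi'+(m-1)\Phi=0,\qquad\Phi(0)=1,
$$
and $\overline{P_{ij}}=\Phi\cdot\mathcal H^{m-1}(\Lambda_{ij})$.

**Lemma 3.1.** *Let $\mu_1,\mu_2$ be mutually singular finite measures on $S$, and put $F_a(p)=\int K(p,x)^{m-1}d\mu_a(x)$. Then $\overline{\min(F_1,F_2)}(\rho)=o(\Phi(\rho))$ as $\rho\to\infty$.*

*Proof.* For $p=(\cosh\rho,\sinh\rho\;y)$ we have $K=(\cosh\rho-\sinh\rho\;x\cdot y)^{-1}$. Hence $e^\rho K\to2/(1-x\cdot y)$, uniformly on $|x-y|\ge\delta$. The function $(1-x\cdot y)^{-(m-1)}$ is not integrable on $S$ when $m\ge2$. By Fatou's lemma, $e^{(m-1)\rho}\Phi\to\infty$. So $K^{m-1}/\Phi$, which has mean one in $y$, tends to zero uniformly on $|x-y|\ge\delta$.

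Choose disjoint compact sets $Z_1,Z_2$ with $\mu_a(S\setminus Z_a)<\varepsilon$. Choose an open set $U\supset Z_1$ whose closure misses $Z_2$. Bound the minimum by $F_2$ for $y\in U$ and by $F_1$ for $y\notin U$. The upper limit of its mean, divided by $\Phi$, is then at most $2\varepsilon$. ∎

### 3.3 Gram Concavity

The definition of $h$ makes sense for arbitrary sites, and so does the inequality in Lemma 2.1(2). By orthogonal invariance, $h$ depends on the sites only through $\Gamma$. We write $h(\Gamma,v)$ when this dependence matters. The following is due to Wang [Wa, Section 3] and Xu; in this form it is [Xu, Theorem 3.1, Proposition 3.3 and (3.10)–(3.12)].

**Theorem 3.2 (Wang, Xu).** *Let $m\ge2$, $q\le m+2$ and $v\in\operatorname{int}\Delta$. The function $\Gamma\mapsto h(\Gamma,v)^2$ is continuous, concave and homogeneous of degree one on the positive semidefinite forms on $E$. It is $C^2$ on the positive definite ones, and there, for every symmetric $N$,*
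$$
\frac1{2h}D^2(h^2)[N,N]\le-\sum_{i<j}\sigma_{ij}\mathcal H^m(\Sigma_{ij})\,(b_{ij}-\bar b)^2,\qquad b_{ij}=\frac{e_{ij}^TNe_{ij}}{2\sigma_{ij}^2}.
$$
*Here $\Sigma_{ij}$ are the walls of the flat cluster with areas $v$, and $\bar b$ is the mean of the $b_{ij}$ with weights $\sigma_{ij}\mathcal H^m(\Sigma_{ij})$.*

By Lemma 2.1(2) and (2.1), at a positive definite $\Gamma$ we have $dh=\operatorname{tr}(C^TL\,dC)$. Equivalently,
$$
D_\Gamma h[N]=\tfrac12\operatorname{tr}(LN).\tag{3.4}
$$

## 4 The Inequality on the Sphere

Throughout this section, $n\ge3$ and $q=3$. Our goal is the following statement.

**Theorem 4.1.** *Let the sites be non-collinear. Let $\kappa\in\mathcal K$, let $v$ be the areas of $T^\kappa$, and define $\tau$ by (1.1). Then every finite-perimeter partition $T$ of $S$ with areas $v$ satisfies*
$$
P_\tau(T)\ge m\,h(v).
$$
*If the junction meets $B$, equality holds only for orthogonal images of $T^\kappa$.*

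### 4.1 The Spherical Model Profile

Fix $\tau$ obeying the strict triangle inequalities. Let $G$ be the positive definite form on $E$ with $e_{ij}^TGe_{ij}=\tau_{ij}^2$. For each $\kappa\in E$, choose sites with Gram matrix $\Gamma_\kappa=G+\kappa\kappa^T$, and form the flat cluster with these sites and offsets $\kappa$. In Subsections 4.1 and 4.2 the sites vary with $\kappa$ in this way, so that (1.1) always returns the same $\tau$.

Let $V(\kappa)$ be the wetted areas of this cluster and $L(\kappa)$ its Laplacian. By Lemma 2.3, $V(\kappa)\in\operatorname{int}\Delta$ and $L(\kappa)$ is positive definite on $E$.

**Lemma 4.2.** *The map $V:E\to\operatorname{int}\Delta$ is a diffeomorphism. The function $I$ defined by $I(V(\kappa))=P_\tau(T^\kappa)$ is smooth. At $V(\kappa)$ it satisfies, on $E$,*
$$
I=m\operatorname{tr}(L\Gamma_\kappa),\qquad\nabla I=(m-1)\kappa,\qquad\nabla^2I=-\frac{m-1}{m}L^{-1}.\tag{4.1}
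$$

*Proof.* Choose $a_1,a_2,a_3$ in a plane of $\mathbb R^{m+1}$, with sum zero and $|a_i-a_j|=\tau_{ij}$. Regard them as vectors of $\mathbb R^{1,m+1}$ orthogonal to $o$. Let $T^0$ be the partition of $S$ according to the largest $a_i\cdot x$.

At $p\in\mathbb H^{m+1}$ we have $\langle a_i,p+\theta\rangle=c_i\cdot\theta-\kappa_i$, where
$$
\kappa_i=-\langle a_i,p\rangle,\qquad c_i=a_i+\langle a_i,p\rangle p=-\nabla\kappa_i .
$$
These sites have Gram matrix $G+\kappa\kappa^T$. So $(T^0)^p$ is isometric to $T^{\kappa(p)}$.

Restrict $p$ to the hyperbolic plane in the span of $o$ and the $a_i$. There $p\mapsto\kappa(p)$ is a diffeomorphism onto $E$, so $V$ and $P_\tau(T^\kappa)$ are smooth in $\kappa$. By (3.3) and (2.1), $DV\cdot(-C)=mLC$, that is, $DV=-mL$. By (3.3) and (2.2),
$$
d\,P_\tau(T^\kappa)=(m-1)\,\kappa\cdot dV .
$$

In particular $V$ is a local diffeomorphism. It is also proper. Indeed, if $\kappa_{ij}\to+\infty$, the cap $\{c_{ij}\cdot x>\kappa_{ij}\}$ containing $T_i^\kappa$ shrinks to a point, because $|c_{ij}|^2=\tau_{ij}^2+\kappa_{ij}^2$. A proper local diffeomorphism from $E$ to the convex set $\operatorname{int}\Delta$ is a covering, hence a diffeomorphism. The identities (4.1) now follow, the first one from Lemma 2.2. ∎

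**Lemma 4.3.** *If $v\in\operatorname{int}\Delta$ and $v_2\ge\max(v_1,v_3)$, then*
$$
I(v)\le\tau_{12}I_0(v_1)+\tau_{23}I_0(v_3).
$$

*Proof.* Let $v=V(\kappa)$. The moments of $T^\kappa$ sum to zero, so $I(v)=m(c_{12}\cdot M_1+c_{32}\cdot M_3)$.

Let $\alpha_i$ be the radius of a cap of area $v_i$, and let $\beta$ be the radius of the cap $\{c_{12}\cdot x>\kappa_{12}\}$. Then $|c_{12}|\sin\beta=\tau_{12}$. This cap contains $T_1^\kappa$ and misses $T_2^\kappa$, so $\alpha_1\le\beta\le\pi-\alpha_2\le\pi-\alpha_1$. Hence $\sin\beta\ge\sin\alpha_1$, and (3.2) gives $m\,c_{12}\cdot M_1\le\tau_{12}I_0(v_1)$. The other term is bounded in the same way. ∎

### 4.2 Comparison Along the Möbius Orbit

**Lemma 4.4.** *Let $T$ be a measurable partition with areas $v=V(\kappa)$. Put $M=M(T)$ and $L=L(\kappa)$. Then*
$$
m\operatorname{tr}(M^TL^{-1}M)\le I(v),
$$
*with equality only if $T$ is an orthogonal image of $T^\kappa$.*

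*Proof.* Put $C'=L^{-1}M$, $\Gamma'=C'C'^T$ and $h_0=h(\Gamma_\kappa,v)=I(v)/m$. Put
$$
t=\operatorname{tr}(M^TL^{-1}M)=\operatorname{tr}(C'^TM)=\operatorname{tr}(L\Gamma').
$$
By Lemma 2.1(2), Theorem 3.2 and (3.4),
$$
t^2\le h(\Gamma',v)^2\le D(h^2)(\Gamma_\kappa)[\Gamma']=h_0\,t .
$$
Thus $t\le h_0$.

If $t=h_0$, then $h^2$ is affine on the segment from $\Gamma_\kappa$ to $\Gamma'$. All three walls have positive area, so the second-derivative bound in Theorem 3.2 forces the three numbers $b_{ij}$ for $N=\Gamma'-\Gamma_\kappa$ to coincide. Hence $\Gamma'$ is a multiple of $\Gamma_\kappa$, and $t=h_0$ gives $\Gamma'=\Gamma_\kappa$. So the sites $C'$ are an orthogonal image of the model sites. Equality in Lemma 2.1(2) identifies $T$ as their flat trace. ∎

**Proposition 4.5.** *Every finite-perimeter partition $T$ with areas $v\in\operatorname{int}\Delta$ satisfies $P_\tau(T)\ge I(v)$. Equality holds only for orthogonal images of $T^{\kappa}$, where $V(\kappa)=v$.*

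*Proof.* Let $u$ and $P_{ij}$ be as in Subsection 3.2, and put $F=I\circ u$. By (3.3), (4.1) and Lemma 4.4 applied to $T^p$,
$$
R:=\Delta F+(m-1)F=(m-1)\big(I(u)-m\operatorname{tr}(M^TL^{-1}M)\big)\ge0 .
$$
Taking spherical means gives
$$
\Big(\sinh^m\!\rho\;\Phi^2\,\big(\overline F/\Phi\big)'\Big)'=\sinh^m\!\rho\;\Phi\,\overline R\ge0 .\tag{4.2}
$$
So $\overline F/\Phi$ is nondecreasing, and its initial value is $I(v)$.

We next bound $F$ from above. Put $P_i=\sum_{j\ne i}P_{ij}$ and $Q=\min_iP_i$. At a given $p$, label the cells so that $u_3\le u_1\le u_2$. Then $I_0(u_3)\le I_0(u_1)\le I_0(u_2)$, and $I_0(u_i)\le P_i$ by (3.2). In particular $I_0(u_3)\le Q$.

If $Q=P_1$ or $Q=P_2$, then $I_0(u_1)\le Q$. If $Q=P_3$, then $I_0(u_1)\le P_{12}+P_{13}\le P_{12}+Q$. In either case Lemma 4.3 yields the following bound, which does not depend on the labelling:
$$
F\le\sum_{i<j}\tau_{ij}P_{ij}+2\big(\max\tau_{ij}\big)\,Q .
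$$

Now $Q$ is the sum of the two smallest of $P_{12},P_{13},P_{23}$, so it is at most the sum of their three pairwise minima. The measures $\mathcal H^{m-1}|_{\Lambda_{ij}}$ are mutually singular, and Lemma 3.1 gives $\overline Q=o(\Phi)$. Therefore
$$
I(v)\le\lim_{\rho\to\infty}\overline F/\Phi\le P_\tau(T).
$$

If equality holds, $\overline F/\Phi$ is constant, so $R\equiv0$ by (4.2). The equality case of Lemma 4.4 at $p=o$ finishes the proof. ∎

### 4.3 Proof of Theorem 4.1

We return to fixed sites. By (2.2), it suffices to show $P_\tau(T)\ge P_\tau(T^\kappa)$. If some $v_i$ vanishes, the nonempty cells of $T^\kappa$ are caps, and the claim follows from (3.2). So let $v\in\operatorname{int}\Delta$. Then all $\tau_{ij}$ are positive, by Lemma 2.1(3).

If the junction meets $B$, apply Proposition 4.5 with $G=\Gamma-\kappa\kappa^T$. This gives both the inequality and its equality case.

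Otherwise, by Lemma 2.3, we may label the cells so that $\tau_{13}\ge\tau_{12}+\tau_{23}$. Consider the caps $D_i=\{c_{i2}\cdot x>\kappa_{i2}\}$ for $i=1,3$. Let $\beta_i$ be their radii and $\delta$ the distance between their centres. Then $\kappa_{i2}=\sigma_{i2}\cos\beta_i$ and $\tau_{i2}=\sigma_{i2}\sin\beta_i$, so
$$
\tau_{13}^2=\tau_{12}^2+\tau_{23}^2-2\sigma_{12}\sigma_{23}(\cos\delta-\cos\beta_1\cos\beta_3).
$$
The reversed triangle inequality therefore says that $\cos\delta\le\cos(\beta_1+\beta_3)$.

If $\beta_1+\beta_3>\pi$, this gives $\delta\ge(\pi-\beta_1)+(\pi-\beta_3)$. The complements of the two caps then meet in a null set, contrary to $v_2>0$. Hence $\beta_1+\beta_3\le\pi$ and $\delta\ge\beta_1+\beta_3$. The caps are thus disjoint, which means that $T_1^\kappa=D_1$ and $T_3^\kappa=D_3$. Finally,
$$
P_\tau(T)\ge\tau_{12}\operatorname{Per}(T_1)+\tau_{23}\operatorname{Per}(T_3)\ge\tau_{12}I_0(v_1)+\tau_{23}I_0(v_3)=P_\tau(T^\kappa).\qquad∎
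$$

## 5 Proof of the Three-Phase Theorem

Let $n\ge3$. The case $n=2$ is contained in Theorem 1.3. For a fixed cluster, both $A_\sigma(\Omega)$ and $h(v)$ are continuous in the sites, so we may assume that the sites are not collinear.

Let $\Omega$ be a $3$-cluster with wetted areas $v$, and let $v(r)$ be the areas of its slice $T(r)$. Define a finite measure $\mathfrak a$ on $(0,1)$ by
$$
\mathfrak a(J):=\sum_{i<j}\sigma_{ij}\,\mathcal H^m\big(\Sigma_{ij}\cap\{|x|\in J\}\big).
$$
Its total mass is $A_\sigma(\Omega)$. For $\kappa\in\mathcal K$, let $\tau(\kappa)$ be given by (1.1).

**Lemma 5.1.** *The function $v(r)$ has locally bounded variation on $(0,1)$. For each fixed $\kappa\in\mathcal K$, the following hold as inequalities between measures:*
$$
r^m\,|\kappa\cdot Dv|\le\mathfrak a,\qquad r^{m-1}P_{\tau(\kappa)}(T(r))\,dr+r^m\,\kappa\cdot Dv\le\mathfrak a .\tag{5.1}
$$

*Proof.* Write $\theta=x/|x|$. For $\zeta\in C_c^1(0,1)$, the field $\zeta(|x|)|x|^{-m}\theta$ has divergence $\zeta'(|x|)|x|^{-m}$. Hence
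$$
\int_0^1\zeta'v_i\,dr=\sum_{j\ne i}\int_{\Sigma_{ij}}\zeta(|x|)\,|x|^{-m}\,\nu_{ij}\cdot\theta\,d\mathcal H^m .
$$
So $v\in BV_{\rm loc}$, and $r^m\kappa\cdot Dv$ is the image under $x\mapsto|x|$ of the measure
$$
-\sum_{i<j}\kappa_{ij}\,(\nu_{ij}\cdot\theta)\,\mathcal H^m|_{\Sigma_{ij}} .
$$
Since $|\kappa_{ij}|\le\sigma_{ij}$, the first inequality follows.

By the coarea formula and Subsection 3.1, the measure $r^{m-1}P_{\tau(\kappa)}(T(r))\,dr$ is the image of
$$
\sum_{i<j}\tau_{ij}\sqrt{1-(\nu_{ij}\cdot\theta)^2}\;\mathcal H^m|_{\Sigma_{ij}} .
$$
The second inequality now follows from
$$
\tau_{ij}\sqrt{1-s^2}-\kappa_{ij}s\le\sqrt{\tau_{ij}^2+\kappa_{ij}^2}=\sigma_{ij},\qquad |s|\le1.\qquad∎
$$

Take the right-continuous representative of $v(r)$, and put $g(r)=r^mh(v(r))$. For each $r$, let $\kappa(r)\in\mathcal K$ attain the infimum defining $h(v(r))$.

**Proposition 5.2 (Main Differential Inequality).** *We have $Dg\le\mathfrak a$ on $(0,1)$. If $Dg=\mathfrak a$, then*
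$$
P_{\tau(\kappa(r))}(T(r))=m\,h(v(r))\quad\text{for almost every }r .
$$

*Proof.* By Lemma 2.1(1), $|h(w)-h(w')|\le\max_{\kappa\in\mathcal K}|\kappa\cdot(w-w')|$ for all $w,w'\in\Delta$. With the first inequality of (5.1), this gives
$$
|h(v(r'))-h(v(r))|\le\int_{(r,r']}t^{-m}\,d\mathfrak a(t),\qquad r<r'.
$$
So $h\circ v\in BV_{\rm loc}$, and the singular part of $Dg$ is at most the singular part of $\mathfrak a$.

Let $\mathfrak a'$ be the density of the absolutely continuous part of $\mathfrak a$. Apply the second inequality of (5.1) to a countable dense subset of $\mathcal K$, and use continuity in $\kappa$. For almost every $r$ we obtain, simultaneously for all $\kappa\in\mathcal K$,
$$
\mathfrak a'(r)\ge r^{m-1}P_{\tau(\kappa)}(T(r))+r^m\,\kappa\cdot v'(r).
$$

Fix such an $r$ at which $v$ and $h\circ v$ are differentiable, and take $\kappa=\kappa(r)$. The function $t\mapsto h(v(t))-\kappa\cdot v(t)$ is at most $W(\kappa)$, with equality at $t=r$. Hence $(h\circ v)'(r)=\kappa\cdot v'(r)$. This holds even when $v(r)\in\partial\Delta$. Consequently
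$$
\mathfrak a'(r)-g'(r)\ge r^{m-1}\Big(P_{\tau(\kappa(r))}(T(r))-m\,h(v(r))\Big)\ge0,
$$
where the last step is Theorem 4.1. Both assertions follow. ∎

*Proof of Theorem 1.1 for $n\ge3$.* The function $h$ is bounded and continuous on $\Delta$. So $g(0+)=0$, and $g(1-)=h(v)$ because the slices converge to the trace. By Proposition 5.2,
$$
h(v)=Dg\big((0,1)\big)\le\mathfrak a\big((0,1)\big)=A_\sigma(\Omega).
$$
By (2.1), the left-hand side is the energy of the flat cluster. ∎

## 6 Proof of the Planar Theorem

In the plane, divergence-free fields are rotated gradients. Finding a paired calibration with given normal trace is therefore a Lipschitz extension problem.

*Proof of Theorem 1.3.* Let $\Omega$ be a $q$-cluster in the disc, with trace $T$ and wetted lengths $v$. Let $T^*$ be the flat trace with the same lengths. Define $Z:S\to\mathbb R^2$ by $Z=M_i(T^*)/v_i$ on $T_i$, for each $i$ with $v_i>0$. By Lemma 2.1(2),
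$$
\int_SZ=0,\qquad\sum_i\int_{T_i}c_i\cdot Z=h(v).\tag{6.1}
$$
Let $\gamma:S\to\mathbb R^2$ be a primitive of $Z$ with respect to arclength. It is well defined by the first identity in (6.1).

We claim that $\gamma$ is $1$-Lipschitz for the Euclidean distance on $S$. Let $J$ be an arc of length $\ell\le\pi$, and let $e$ be a unit vector. Put $f=\mathcal H^1(J\cap T_i)/v_i$ on $T_i^*$. Then $0\le f\le1$ and $\int_Sf=\ell$, so
$$
\int_JZ\cdot e=\int_Sf(x)\,x\cdot e\le\int_{-\ell/2}^{\ell/2}\cos t\,dt=2\sin(\ell/2).
$$
The right-hand side is the distance between the endpoints of $J$. This proves the claim.

By Kirszbraun's theorem [Ki], $\gamma$ extends to a $1$-Lipschitz map $\psi:\mathbb R^2\to\mathbb R^2$. Let $\psi_\varepsilon$ be its mollifications, and set
$$
X_i=\big(\partial_2(c_i\cdot\psi_\varepsilon),\,-\partial_1(c_i\cdot\psi_\varepsilon)\big).
$$
These fields are divergence free and satisfy $|X_i-X_j|\le\sigma_{ij}$. On $S$ we have $X_i\cdot x=c_i\cdot\partial_s\psi_\varepsilon$, where $s$ is arclength. By (3.1),
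$$
\sum_i\int_{T_i}c_i\cdot\partial_s\psi_\varepsilon\le A_\sigma(\Omega).
$$

On $S$, the maps $\psi_\varepsilon$ converge uniformly to $\gamma$ and have uniformly bounded derivatives. Hence $\partial_s\psi_\varepsilon\to Z$ weakly-$*$ in $L^\infty(S)$. Passing to the limit and using (6.1) gives $h(v)\le A_\sigma(\Omega)$. ∎

## 7 Uniqueness of Minimizers

*Proof of Theorem 1.2.* Let $v$ be the wetted areas of $\Omega^\kappa$. By Lemma 2.3, $v\in\operatorname{int}\Delta$. Let $\Omega$ have wetted areas $v$ and energy $h(v)$. We first determine its trace, and then its interior.

The measure $\mathfrak a-Dg$ of Section 5 is nonnegative and has total mass zero. By Proposition 5.2, almost every slice $T(r)$ attains equality in Theorem 4.1.

By Lemma 2.1(3), $\kappa(r)\to\kappa$ as $r\to1$. So for $r$ close to $1$, the junction of $\Omega^{\kappa(r)}$ meets $B$. The equality case of Theorem 4.1 gives $T(r)=O_rT^{\kappa(r)}$ for almost every such $r$, with $O_r\in O(n)$. By compactness of $O(n)$, the trace of $\Omega$ is an orthogonal image of $T^\kappa$. After applying an orthogonal map, we may assume that it equals $T^\kappa$.

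Now apply (3.1) to the constant fields $X_i=c_i$:
$$
h(v)=\sum_{i<j}\int_{\Sigma_{ij}}(c_j-c_i)\cdot\nu_{ij}\,d\mathcal H^m\le A_\sigma(\Omega)=h(v).
$$
Thus $\nu_{ij}=(c_j-c_i)/\sigma_{ij}$ almost everywhere on $\Sigma_{ij}$. The map $Y=\sum_ic_i\mathbf 1_{\Omega_i}$ therefore has distributional derivative
$$
DY=\sum_{i<j}\sigma_{ij}^{-1}\,c_{ij}\otimes c_{ij}\;\mathcal H^m|_{\Sigma_{ij}},
$$
which is symmetric and positive semidefinite. So $Y=\nabla\varphi$ for a convex function $\varphi$ on $B$.

A convex function is the supremum of its tangent planes at any dense set of points of differentiability. Since $\nabla\varphi\in\{c_1,c_2,c_3\}$ almost everywhere, $\varphi=\max_i(c_i\cdot x-\kappa_i')$ for some $\kappa'$. Hence $\Omega=\Omega^{\kappa'}$ up to null sets. This flat cluster has wetted areas $v$, so $\Omega^{\kappa'}=\Omega^\kappa$ by Lemma 2.1. ∎

## 8 Concluding Remarks

### 8.1 More Than Three Phases

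Section 5 uses $q=3$ only through Theorem 4.1. For given sites in $\mathbb R^n$, $n\ge 3$, the conjecture would therefore follow from the inequality $P_{\tau(\kappa)}(T)\ge m\,h(v)$ on the sphere.

The difficulty arises when $\Gamma-\kappa\kappa^T$ is indefinite. With three phases, the flat trace is then a pair of disjoint caps, and the scalar isoperimetric inequality suffices. With four phases it can be a ring of three mutually adjacent cells. We do not know how to prove that such a ring is optimal.

### 8.2 A Vector-Valued Trace Inequality

The argument of Section 6 does not need the phases to be finite in number. Let $Y\in BV(B^2;\mathbb R^2)$, and let $Z:S\to S$ be any measure-preserving map. The primitive of $Z$ is again $1$-Lipschitz for the Euclidean distance, and the same proof gives
$$
\int_SY\cdot Z\,d\mathcal H^1\le\int_{B^2}\|DY\|_*,
$$
where $\|\cdot\|_*$ is the sum of the singular values. Equality holds when $Y$ is the gradient of a Lipschitz convex function and $Z$ is the identity.
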